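\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}\newcommand{\Hc}{\mathcal{H}}\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}\newcommand{\Nc}{\mathcal{N}}\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}\newcommand{\Sc}{\mathcal{S}}\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}\newcommand{\Xc}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \emph{#1:}}
\DeclareMathOperator*{\argmin}{arg\,min}
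\DeclareMathOperator{\Int}{int}
\allowdisplaybreaks

\begin{document}
\title{Safe Feedback Optimization with Boundary Optima\\ and Maximal Regions of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback optimization drives a stable plant to an optimal steady state. Delimpaltadakis, Mestres, Cort\'es and Heemels showed how to do so while respecting state constraints at all times. Their global stability theorem assumes a strongly convex cost, concave constraints, an interior optimizer whose input is safe at every state, and a small-gain inequality. We prove that their controller does not need the fourth hypothesis and cannot do without the third. We then give a controller that needs none of the four. It enforces the constraints at all times and converges to the set of critical points, for every value of its gain. Convergence to a nondegenerate optimum is exponential, also on the constraint boundary, and a variant works without a model of the dynamics. For linear plants with convex constraints, we extend the controller to the whole interior of the set from which safety is possible. Examples show the limits of what any controller can achieve.
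\end{abstract}

\section{Introduction}
In feedback optimization, an optimization algorithm runs in closed loop with a stable plant, so that the plant settles at an optimal steady state \cite{survey}. Input constraints can be imposed by a projection or by a safe gradient flow (SGF) \cite{AC,CCCD}. State constraints are harder. The state lags behind the input, and may leave the safe set even though every commanded steady state is safe.

Delimpaltadakis, Mestres, Cort\'es and Heemels \cite{DMCH} addressed this difficulty by combining the SGF with high-order control barrier functions (CBFs) \cite{XB}. Their main result, \cite[Theorem V.7]{DMCH}, establishes global asymptotic stability in a convex setting, under a restriction on the location of the optimizer and a small-gain inequality. An optimizer on the boundary of the state constraints is handled by regularization, at the price of suboptimality. Two questions remain: a) whether open-loop stability alone suffices for safe convergence to the exact critical points, and b) from which initial conditions this can be achieved. This paper answers both.

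\subsubsection*{Contributions}
\begin{itemize}
\item For the controller of \cite{DMCH}, we remove the small-gain inequality and the feasibility and linear-independence hypotheses, and obtain exponential stability (Theorem~\ref{thm:hocbf}). The restriction on the optimizer cannot be removed (Section~\ref{ex:spurious}).
\item We introduce a \emph{gated} SGF, which needs no convexity, relative degree, interiority or small-gain condition. It is safe and converges to the critical points whenever holding the initial input would be safe and that input is strictly feasible. Nondegenerate optima are approached exponentially, on the boundary or not (Theorem~\ref{thm:main}).
\item The same holds if only the steady-state sensitivity and some bounds are known (Corollary~\ref{cor:unknown}). Partially unknown dynamics were left open in \cite{DMCH}.
\item For linear plants with convex constraints and a possibly nonconvex cost, one continuous feedback solves the problem on the entire interior of the set of initial conditions that can be kept safe (Theorem~\ref{thm:linear}). Neither the boundary of this set nor nonconvex constraints can be included in general (Sections~\ref{ex:zero} and~\ref{ex:obstacle}). For general plants, a finite open-loop maneuver recovers every initial condition from which strictly safe convergence is possible (Proposition~\ref{prop:maneuver}).
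\end{itemize}

\subsubsection*{Related work}
Scaling the speed of a reference by a safety margin is the principle of the explicit reference governor \cite{GN}, whose margins can also serve as CBFs \cite{FN}. The works closest to ours, after \cite{DMCH}, build on this idea. In \cite{NGN}, a CBF-filtered gradient flow converges to its own stationary points, and to the target when the latter is interior to a convex admissible set. In \cite{SXYG}, such margins are placed inside a distributed SGF. Equilibria are matched with critical points under a compatibility condition, and convergence is obtained for strongly convex costs by a small-gain argument, under regularity assumptions on the quadratic program (QP). Both works use a Lyapunov function of the plant and operate in sublevel sets from which holding the reference is safe. Reference governors have also been combined with online convex optimization for linear systems \cite{NAM}. Instabilities caused by CBF filters are studied in \cite{MMA}.

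Several of our tools are borrowed. The first QP in our controller is that of \cite{CCCD}. Its value function is the exact penalty of Fletcher \cite{Fletcher}, used as a Lyapunov function for SGFs in \cite{AC,SXYG}. Tilting a descent direction into the feasible set is classical \cite{Herskovits}. The set $\Oc$ below is essentially the maximal output admissible set \cite{GT}, and the filter in Corollary~\ref{cor:unknown} is a norm estimator \cite{KSW}. Theorem~\ref{thm:linear} is close in spirit to \cite{BM}, where a domain of attraction of a constrained linear system is shown to serve for tracking given references, and it uses the partition-of-unity argument of \cite{Artstein}. What is new is the way the gate, the tilt and the penalty are combined to reach boundary optima, and the function that joins the resulting controller to a feedback on the maximal domain.

\section{Problem statement}
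Consider\footnote{We write $[p]=\{1,\dots,p\}$ and $[t]_+=\max\{t,0\}$. Norms are Euclidean, and inputs are locally Lipschitz functions of time.} the plant
\begin{equation}\label{eq:plant}
\dot\xi(t)=f(\xi(t),\upsilon(t)),
\end{equation}
where $f:\real^n\times\real^m\to\real^n$ is $C^1$, together with a $C^2$ steady-state map $w$, so that $f(w(u),u)=0$. We write $z=(x,u)$ for points, $z(t)=(\xi(t),\upsilon(t))$ for trajectories, and $e(z)=x-w(u)$. The \emph{held trajectory} from $z$ is the one with $\upsilon\equiv u$.

\begin{assumption}[Exponential stability]\label{as:stab}
There are $M\ge1$ and $\omega,\ell>0$ such that every trajectory of \eqref{eq:plant} satisfies $\norm{e(z(t))}\le\zeta(t)$, where
\begin{equation}\label{eq:zeta}
\dot\zeta=-\omega\zeta+\ell\norm{\dot\upsilon},\qquad \zeta(0)=M\norm{e(z(0))}.
\end{equation}
\end{assumption}

In \cite[Lemma V.4]{DMCH}, stability is used through a function $W$ with
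\[
d_1\norm e^2\le W\le d_2\norm e^2,\qquad \tfrac{\partial W}{\partial x}f\le-d_3\norm e^2,\qquad \norm{\tfrac{\partial W}{\partial u}}\le d_4\norm e .
\]
The comparison lemma, applied to $\sqrt{W/d_1}$, then gives Assumption~\ref{as:stab} with $M=\sqrt{d_2/d_1}$, $\omega=d_3/(2d_2)$ and $\ell=d_4/(2d_1)$.

We allow any finite number of constraints $a_j(x,u)\ge0$, $j\in[p]$, and put $a=\min_ja_j$ and $\Sc=\{z:a(z)\ge0\}$. The setting of \cite{DMCH} is $a_1=h(x)$, $a_2=b(u)$. Given a cost $\Phi(x)$, the steady-state problem is
\begin{equation}\label{eq:opt}
\min_u\ \phi(u):=\Phi(w(u))\qquad\text{s.t.}\quad c_j(u):=a_j(w(u),u)\ge0,\quad j\in[p].
\end{equation}
Let $\rho=\min_jc_j$, $\Uc=\{u:\rho(u)\ge0\}$ and $\Lc(u,\lambda)=\phi(u)-\sum_j\lambda_jc_j(u)$. We call $u$, and also $(w(u),u)$, \emph{critical} if it satisfies the KKT conditions of \eqref{eq:opt}, and \emph{strictly feasible} if $\rho(u)>0$.

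\begin{assumption}[Regularity]\label{as:reg}
The functions $\Phi$ and $a_j$ are $C^2$, $\Sc$ is compact, and $\Uc\ne\emptyset$. The Mangasarian--Fromovitz constraint qualification (MFCQ) holds on $\Uc$: for each $u\in\Uc$, some $v$ satisfies $\nabla c_j(u)^\top v>0$ for all $j$ with $c_j(u)=0$.
\end{assumption}

We say that LICQ holds if the gradients of the active constraints are linearly independent at each point of $\Uc$. A critical point $u_*$ with multiplier $\lambda_*$ is \emph{nondegenerate} if $v^\top\nabla^2_{uu}\Lc(u_*,\lambda_*)v>0$ for every $v\neq0$ such that $\nabla c_j(u_*)^\top v\ge0$ for the active $j$, with equality when $\lambda_{*j}>0$.

The goal is a controller that keeps $z(t)$ in $\Sc$ and makes it converge to the critical points. Two sets of initial conditions are relevant:
\begin{align*}
\Oc&=\{z:\ \rho(u)>0\text{ and the held trajectory from $z$ stays in }\Sc\},\\
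\Kc&=\{z:\ \text{some input with $\upsilon(0)=u$ keeps the trajectory from $z$ in }\Sc\}.
\end{align*}
The set $\Oc$ contains a neighborhood of every strictly feasible steady state. No controller is safe outside $\Kc$. Stability \emph{relative to} a set means that only initial conditions in that set are considered; the equilibrium may lie on its boundary.

\section{Feedback optimization with state constraints}
Write $w'=\partial w/\partial u$. The gradients in \eqref{eq:opt}, evaluated at the measured state, are
\[
G_0(z)=w'(u)^\top\nabla\Phi(x),\qquad G_j(z)=w'(u)^\top\nabla_xa_j(z)+\nabla_ua_j(z).
\]
They equal $\nabla\phi(u)$ and $\nabla c_j(u)$ when $x=w(u)$.

\subsection{The high-order CBF controller}\label{sec:hocbf}
We first recall the design of \cite{DMCH}. Fix $\beta>0$, and let $h_0=h$, $h_i=\frac{\partial h_{i-1}}{\partial x}f+\beta h_{i-1}$ and $\Sc_i=\{z:b\ge0,\ h_i\ge0\}$. As in \cite{DMCH}, take $f\in C^{r+1}$, $h\in C^{r+2}$ and $b,\Phi\in C^2$, with $\partial h_i/\partial u=0$ on $\Sc_r$ for $i<r$. The controller is
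\begin{equation}\label{eq:hocbf}
\dot\upsilon=\argmin_v\Big\{\tfrac12\norm{v+\epsilon G_0}^2:\ \nabla b^\top v+\alpha b\ge0,\ \ \tfrac{\partial h_r}{\partial x}f+\tfrac{\partial h_r}{\partial u}v+\gamma h_r\ge0\Big\}.
\end{equation}
Theorem V.7 of \cite{DMCH} gives global asymptotic stability relative to $\Hc=\bigcap_{i=0}^r\Sc_i$, for large $\alpha,\gamma$ and small $\epsilon$. It assumes that $\Hc$ is compact, a strict feasibility condition, linear independence of $\nabla b$ and $\partial h_r/\partial u$ where $b=h_r=0$, and:
\begin{itemize}
\item[(H1)] $\phi$ is strongly convex;
\item[(H2)] $b$ and $h_r(x,\cdot)$ are concave;
\item[(H3)] the optimizer $z_*=(x_*,u_*)$ is unique, $b(u_*)>0$, and $h_r(x,u_*)>0$ for every $x$ in the projection of $\Hc$ onto $\real^n$;
\item[(H4)] $d_3>d_4(1+1/\sigma)l_f$, where $l_f$ is the Lipschitz constant of $f$ on $\Hc$ and $\sigma\in(0,1)$ quantifies strict feasibility.
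\end{itemize}

\subsection{The gated safe gradient flow}
Our controller has parameters $\alpha,\theta,L,k>0$ and an exponent $\nu$. The value $\nu=2$ is always allowed, and \emph{$\nu=1$ is allowed when LICQ holds}. For $\iota\in\{0,1\}$, let
\[
\Pc_\iota(z)=\{v:\ G_j(z)^\top v+\alpha a_j(z)\ge\iota,\ j\in[p]\}.
\]
On the closed set $\Gc=\{z:a(z)\ge L\norm{f(z)}\}\subseteq\Sc$, define
\begin{gather}
q(z)=\argmin_{v\in\Pc_0(z)}\tfrac12\norm{v+G_0(z)}^2,\qquad d(z)=\argmin_{v\in\Pc_1(z)}\tfrac12\norm v^2,\label{eq:qps}\\
s(z)=\big[\min\{a(z),\norm{q(z)}^\nu\}-L\norm{f(z)}\big]_+ ,\notag
\end{gather}
and let $s=0$ outside $\Gc$. The controller is
\begin{equation}\label{eq:gsgf}
\dot\upsilon=g(z):=\begin{cases}k\,s(z)\Big(\dfrac{q(z)}{\norm{q(z)}}+\theta\, d(z)\Big)&\text{if }s(z)>0,\\[1ex]0&\text{otherwise.}\end{cases}\tag{G-SGF}
\end{equation}
The vector $q$ is the SGF direction, and $d$ points into the feasible set. The gate $s$ lets the input move only when the plant has settled, in comparison both with the distance to the boundary and with the distance from criticality. The first comparison gives safety, and the second makes the measured direction reliable. Because the gate nearly closes at the boundary, the input would be slow to slide along it. The term $\theta d$ prevents this by keeping a distance to the boundary at least proportional to $\norm q$.

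\section{Well-posedness and safety results}
Proofs of all results are collected in Section~\ref{sec:proofs}. We call the parameters \emph{admissible} if
\[
\alpha\ge\alpha_*,\qquad 0<\theta\le\theta_*,\qquad L\ge L_*(\alpha),\qquad k>0,
\]
where the positive thresholds $\alpha_*,\theta_*,L_*(\alpha)$ are fixed at the beginning of that section. They do not depend on $k$.

\begin{proposition}[Well-posedness]\label{prop:wp}
Let Assumptions~\ref{as:stab} and~\ref{as:reg} hold, with admissible parameters. Both QPs in \eqref{eq:qps} are feasible on $\Gc$, and $g$ is continuous. If $\nu=1$, then $g$ is Lipschitz.
\end{proposition}

Thus closed-loop solutions exist, and they are unique if $\nu=1$. For $\nu=2$, our statements apply to every solution.

\begin{proposition}[Safety]\label{prop:safe}
Under the same hypotheses, every maximal solution of \eqref{eq:plant}, \eqref{eq:gsgf} that starts in $\Oc$ exists for all $t\ge0$ and stays in $\Oc\subseteq\Sc$.
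\end{proposition}

The controller never has to compute $\Oc$.

\section{Critical points, equilibria and convergence to optima}

\subsection{The high-order CBF controller without the small-gain condition}
\begin{theorem}[Global exponential stability]\label{thm:hocbf}
In the setting of Section~\ref{sec:hocbf}, let Assumption~\ref{as:stab} and (H1)--(H3) hold, and let $\Hc$ be compact. For all sufficiently large $\alpha,\gamma$ and sufficiently small $\epsilon>0$, the QP \eqref{eq:hocbf} is feasible on $\Hc$, and there are $C,\mu>0$ such that every solution starting in $\Hc$ stays there and satisfies
\[
\norm{z(t)-z_*}\le C\exp(-\mu t)\norm{z(0)-z_*},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}[Restrictiveness of (H4)]
Near $z_*$, held trajectories satisfy $\norm{e(z(t))}\ge\exp(-l_ft)\norm{e(z(0))}$, so $W\ge d_3\norm e^2/(2l_f)$. For a unit vector $v$, integrating the bound on $\partial W/\partial u$ gives $W(x_*,u_*+tv)\le\frac12d_4\norm{w'(u_*)v}t^2+o(t^2)$. Hence $d_3\norm{w'(u_*)}\le d_4l_f$, and (H4) forces $\norm{w'(u_*)}<1/2$. None of the plants simulated in \cite{DMCH} satisfies this bound.
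\end{remark}

\subsection{Global convergence of the gated flow}
\begin{theorem}[Global convergence]\label{thm:main}
Let Assumptions~\ref{as:stab} and~\ref{as:reg} hold, with admissible parameters. The closed loop \eqref{eq:plant}, \eqref{eq:gsgf} has the following properties.
\begin{enumerate}
\item Every critical point is an equilibrium, and every equilibrium in $\Oc$ is critical.
\item Every solution starting in $\Oc$ converges to the set of critical points.
\item A local optimum $z_*$ that is an isolated critical point is asymptotically stable relative to $\Oc$. It is globally so if it is the only critical point.
\item If, in addition, $\nu=1$ and $z_*$ is nondegenerate, there are $C,\mu,\varkappa>0$ such that
\begin{equation}\label{eq:rate}
\norm{z(t)-z_*}\le C\,r_0\Big(1+\frac{r_0}{\rho(\upsilon(0))}\Big)^{\varkappa}\exp(-\mu t),\qquad r_0=\norm{z(0)-z_*},
\end{equation}
for all $z(0)\in\Oc$ near $z_*$, and for all $z(0)\in\Oc$ if $z_*$ is the only critical point.
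\end{enumerate}
\end{theorem}

Any of the constraints may be active at $z_*$. If $\phi$ is strongly convex and the $c_j$ are concave, the optimizer is the only critical point and is nondegenerate, so under LICQ \eqref{eq:rate} holds on all of $\Oc$.

Steady states with $\rho(u)=0$ are also equilibria of \eqref{eq:gsgf}. By item 2, those that are not critical are not limit points of any solution from $\Oc$. Section~\ref{ex:zero} shows that no controller can in general eliminate such equilibria, or the dependence of \eqref{eq:rate} on $\rho(\upsilon(0))$.

The vector field $f$ enters the controller only through the speed $\norm{\dot\xi}$, and even this can be replaced.

\begin{corollary}[Unknown dynamics]\label{cor:unknown}
In $\Gc$ and $s$, replace $\norm f$ by a controller state $\eta$ with
\[
\dot\eta=-\omega\eta+\ell\norm{\dot\upsilon},\qquad \eta(0)\ge M\norm{e(z(0))}.
\]
For admissible parameters, the QPs are feasible whenever they are evaluated. Proposition~\ref{prop:safe} and Theorem~\ref{thm:main} remain valid, with $\eta$ counted as a state with target value $0$ and $r_0=\norm{z(0)-z_*}+\eta(0)$.
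\end{corollary}

This controller evaluates neither $f$ nor $w$. It uses the measured state and the sensitivity $w'$. Conservative values of $M,\omega,\ell$, of the initial error and of the thresholds suffice.

\subsection{The largest region of attraction}
Outside $\Oc$, waiting may be unsafe, so the controller has to act. For linear plants, a feedback can do so from every interior point of $\Kc$.

\begin{theorem}[Maximal region of attraction]\label{thm:linear}
Let Assumptions~\ref{as:stab} and~\ref{as:reg} hold, let $f(x,u)=Ax+Bu$, and let the $a_j$ be concave. There is a smooth map $\pi:\Int\Kc\to\real^m$, independent of $\Phi$, such that the controller
\[
\dot\upsilon=g(z)+\pi(z),
\]
with admissible parameters and $L$ sufficiently large, has the following properties.
\begin{enumerate}
\item Solutions starting in $\Int\Kc$ exist for all $t\ge0$ and stay in $\Int\Kc\subseteq\Sc$.
\item Each of them enters, in finite time, a forward invariant subset of $\Oc$ on which $\pi=0$. It therefore converges to the set of critical points. If $\nu=1$ and the critical point is unique and nondegenerate, it converges exponentially.
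\item If the critical point is unique and strictly feasible, it is globally asymptotically stable relative to $\Int\Kc$.
\end{enumerate}
\end{theorem}

The set $\Kc$ is convex, so the part of it that is left out has measure zero. The set $\Int\Kc$ contains $\Int\Hc$ whenever \eqref{eq:hocbf} renders $\Hc$ invariant, whatever the value of $\beta$.

Without convexity, such a feedback need not exist (Section~\ref{ex:obstacle}). An initial open-loop maneuver is nevertheless enough.

\begin{proposition}[General plants]\label{prop:maneuver}
Let Assumptions~\ref{as:stab} and~\ref{as:reg} hold. Suppose that some trajectory from $z_0$ satisfies $a(z(t))>0$ for all $t\ge0$ and converges to a steady state, possibly on the boundary of $\Sc$. Then some trajectory from $z_0$ reaches $\Oc$ in finite time while keeping $a>0$.
\end{proposition}

\section{Examples}
The three examples are solved analytically, and each satisfies Assumptions~\ref{as:stab} and~\ref{as:reg} and LICQ.

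\subsection{Hypothesis (H3) cannot be removed from Theorem~\ref{thm:hocbf}}\label{ex:spurious}
Let $f=Ax+u$, $\Phi=\frac12x^\top Qx$, $h=1-\norm x^2$ and $b=25-\norm u^2$, with
\[
A=\begin{pmatrix}1&1\\-4&-2\end{pmatrix},\qquad Q=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad E:=A^{-\top}Q=\begin{pmatrix}1&3\\0&1/2\end{pmatrix}.
\]
Here $A$ is Hurwitz, $r=1$, $G_0=-Ex$ and $h_1=-2x^\top(Ax+u)+\beta h$. Hypotheses (H1) and (H2) hold, and the unique optimizer $z_*=0$ is strictly feasible.

Consider the steady state $\bar x=(1,0)$, $\bar u=(-1,4)$. There, \eqref{eq:hocbf} projects $(\epsilon,0)$ onto $\{v_1\le0\}$, and its input constraint is inactive. The solution is $0$, with multiplier $\epsilon/2>0$. Nearby, the closed loop is therefore smooth, with
\[
\dot\upsilon=\epsilon E\xi-2\lambda(z)\xi,\qquad \dot h=-\beta h+h_1,\qquad \dot h_1=-\gamma h_1 .
\]
On the invariant surface $h=h_1=0$, write $\xi=(\cos\psi,\sin\psi)$ and $\tau=(-\sin\psi,\cos\psi)$. Multiplying $\ddot\xi=A\dot\xi+\dot\upsilon$ by $\tau^\top$ gives $\ddot\psi=(\tau^\top A\tau)\dot\psi+\epsilon\tau^\top E\xi$. Its linearization is $\ddot\psi+2\dot\psi+\epsilon\psi/2=0$.

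So $(\bar x,\bar u)$ is an exponentially stable, noncritical equilibrium for \emph{all} $\alpha,\beta,\gamma,\epsilon>0$. It attracts all nearby strictly feasible steady states. From these same points, \eqref{eq:gsgf} with $\nu=1$ converges exponentially to $z_*$.

\subsection{The boundary cannot be included}\label{ex:zero}
Let $f=(u-x_1,\ x_1-x_2)$ and $\Phi=\norm{x-(1,1)}^2$, with $a_1=2x_2-x_1$, $a_2=4-u^2$ and $a_3=9-\norm x^2$. Then $w(u)=(u,u)$, $\Uc=[0,2]$, and the only critical point is $u_*=1$. The output $a_1$ has a right half-plane zero, a classical source of undershoot \cite{Middleton}. Indeed, every safe trajectory satisfies
\[
\dot\xi_2=\xi_2-a_1\le\xi_2 .
\]
From the steady state with small input $u_0>0$, we have $\rho(u_0)=u_0$ and $\xi_2(t)\le u_0\exp(t)$. Every safe controller thus needs time at least $\log(1/(2u_0))$ to come within $1/2$ of the optimum. This matches the logarithmic delay in \eqref{eq:rate}, up to constants.

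For $u_0=0$, we get $\xi_2\le0$, and a negative value would make $\xi_2$ unbounded. The only safe trajectory from this noncritical point of $\Kc$ is therefore constant.

\subsection{Convex constraints are needed in Theorem~\ref{thm:linear}}\label{ex:obstacle}
Let $f=(-x_1,\ u-x_2)$ and $\Phi=\norm x^2$, with $a_1=\norm{x-(2,0)}^2-\frac14$, $a_2=25-\norm x^2$ and $a_3=U^2-u^2$, where $U$ is large. The origin is the only critical point.

Consider the loop $\{\norm{x-(2,0)}=1,\ u=0\}$. From any point on or near it, a short pulse moves $\xi_2$ away from zero to approximately $\pm2$, while $\xi_1$ changes by less than $1/4$. The input $\pm2$ can then be held safely. So the loop lies in $\Int\Kc$, and its points can be steered into $\Oc$.

Suppose a locally Lipschitz feedback $\dot\upsilon=\tilde g(z)$ made the origin asymptotically stable and attracted the whole loop safely. The convergence would be uniform on the loop, so the flow would contract it within $\Sc$. This is impossible, since the loop winds around the obstacle. The obstruction is the standard one \cite{Sontag}.

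\section{Conclusions}
Exponential stability of the plant, compact constraints and a constraint qualification suffice for safe feedback optimization with convergence to the exact critical points. For linear plants with convex constraints, the region of attraction can be made maximal up to its boundary. The map $\pi$ and the maneuver of Proposition~\ref{prop:maneuver} use the model, and we prove their existence without giving efficient algorithms. Computing them, finding less conservative thresholds, and treating time-varying disturbances remain open.

\section{Proofs and auxiliary technical results}\label{sec:proofs}
The letter $C\ge1$ denotes constants that may change from line to line and do not depend on time or on the initial condition. Inequalities between time derivatives hold almost everywhere.

We first state three lemmas, which hold under Assumptions~\ref{as:stab} and~\ref{as:reg} and are proved in Section~\ref{sec:aux}. Their constants do not depend on $\theta$, $L$ or $k$.

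\begin{lemma}[The two QPs]\label{lem:qp}
There are $K\ge1$ and $\delta,\alpha_*>0$ such that, for $\alpha\ge\alpha_*$, both QPs \eqref{eq:qps} are feasible on
\[
\Nc=\{z\in\Sc:\ u\in\Uc,\ \norm{e(z)}\le\delta\}.
\]
On this set $\norm q,\norm d\le K$ and, with $C$ depending on $\alpha$,
\[
\norm{q(z)-q(z')}+\norm{d(z)-d(z')}\le C\norm{z-z'}^{1/\nu}.
\]
\end{lemma}

We set $\theta_*=1/(10K)$. For $u\in\Uc$, define
\[
\bar q(u)=q(w(u),u),\qquad \Psi(u)=\phi(u)+\tfrac1\alpha\big(\nabla\phi(u)^\top\bar q(u)+\tfrac12\norm{\bar q(u)}^2\big).
\]
Both functions are continuous. The KKT conditions of the first QP show that $\bar q(u)=0$ if and only if $u$ is critical.

\begin{lemma}[Merit function]\label{lem:merit}
Let $\alpha\ge\alpha_*$.
\begin{enumerate}
\item[(a)] Along any $C^1$ curve $\upsilon$ in $\Uc$, $\Psi$ is locally Lipschitz and $\dot\Psi\le-\bar q^\top\dot\upsilon+\frac14\norm{\bar q}\norm{\dot\upsilon}$.
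\item[(b)] If $u_*$ is a local optimum, then $\Psi(u)-\phi(u_*)\ge\norm{\bar q(u)}^2/(4\alpha)$ for $u\in\Uc$ near $u_*$.
\item[(c)] If LICQ holds and $u_*$ is a nondegenerate critical point, then $\norm{u-u_*}\le C\norm{\bar q(u)}$ and $\Psi(u)-\phi(u_*)\le C\norm{\bar q(u)}^2$ for $u\in\Uc$ near $u_*$.
\end{enumerate}
If $u_*$ is the only critical point, (b) and (c) hold on all of $\Uc$.
\end{lemma}

\begin{lemma}[The gate]\label{lem:gate}
On $\Sc$, we have $\norm e\le C\norm f$ and $\norm f\le C\norm e$. For $\alpha\ge\alpha_*$ there is $L_*(\alpha)\ge1$ such that, for $L\ge L_*(\alpha)$ and $z\in\Gc$:
\begin{enumerate}
\item[(a)] $z\in\Nc$, $\norm{e(z)}\le C\rho(u)/L$, $\rho(u)\le2a(z)$, and $a_j(z)\le2c_j(u)$ for all $j$;
\item[(b)] the held trajectory from $z$ stays in $\Sc$;
\item[(c)] if $s(z)>0$, then $\norm{q(z)-\bar q(u)}\le\norm{q(z)}/10$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:wp}}]
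Since $\Gc\subseteq\Nc$, the QPs are feasible on $\Gc$, and $q,d,s$ are continuous there. From $\norm{\theta d}\le1/10$ we get
\begin{equation}\label{eq:size}
0.9\,ks\le\norm g\le1.1\,ks .
\end{equation}
The function $s$ vanishes on $\partial\Gc$ and wherever $q=0$, so $g$ is continuous. If $\nu=1$, then $q,d,s$ are Lipschitz on $\Gc$ and $0\le s\le\norm q$. Hence $sq/\norm q$, and with it $g$, is Lipschitz on $\Gc$. As $g$ vanishes on $\partial\Gc$ and outside $\Gc$, it is Lipschitz everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:safe}}]
We prove a slightly more general statement:
\begin{itemize}
\item[($*$)] If $\Gc\cap\{\rho>0\}\subseteq\Xc\subseteq\{\rho>0\}$ and $\Xc$ is forward invariant for held trajectories, then $\Xc$ is forward invariant under \eqref{eq:gsgf}.
\end{itemize}
By \eqref{eq:size} and Lemma~\ref{lem:gate}(a), $\norm{\dot\upsilon}\le2.2\,k\rho$ as long as $\rho>0$. Thus $\dot\rho\ge-C\rho$, and $\rho$ stays positive. Given $t$, let $t_0$ be the last time in $[0,t]$ with $z(t_0)\in\Gc$, or $t_0=0$ if there is none. Then $z(t_0)\in\Xc$ and $\upsilon$ is constant on $[t_0,t]$, so $z(t)\in\Xc$.

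By Lemma~\ref{lem:gate}(b), ($*$) applies to $\Xc=\Oc$. Solutions are then bounded, so they exist for all $t\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hocbf}}]
Let $\epsilon\le1$. Until the last sentence, constants do not depend on $\alpha,\gamma,\epsilon$. Since $h_i(z_*)=\beta^ih(x_*)$, we have $z_*\in\Hc$. Then (H3) gives $h(x_*)>0$, so $\nabla\phi(u_*)=0$. By compactness, there is $\delta_1>0$ with $b(u_*)\ge2\delta_1$ and $h_r(x,u_*)\ge2\delta_1$ for all $(x,u)\in\Hc$. Concavity gives, on $\Hc$,
\begin{equation}\label{eq:concave}
\nabla b^\top(u_*-u)\ge2\delta_1-b,\qquad \tfrac{\partial h_r}{\partial u}(u_*-u)\ge2\delta_1-h_r .
\end{equation}

\step{Feasibility and invariance} Choose $\tau$ with $2\delta_1\tau>|\frac{\partial h_r}{\partial x}f|$ on $\Hc$. For $\alpha,\gamma\ge\tau$, the vector $\tau(u_*-u)$ is strictly feasible for \eqref{eq:hocbf}. The solution of the QP is therefore continuous near $\Hc$, and closed-loop solutions exist. They satisfy $\dot b\ge-\alpha b$ and $\dot h_r\ge-\gamma h_r$, and hence $\dot h_i=h_{i+1}-\beta h_i$ for $i<r$. So they stay in $\Hc$. Comparison with the feasible vector gives $\norm{\dot\upsilon}\le2\norm{G_0}+\tau\norm{u_*-u}\le C$.

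\step{The corrections point towards $u_*$} The KKT conditions read
\[
\dot\upsilon=-\epsilon G_0+\lambda_b\nabla b+\lambda_h\big(\tfrac{\partial h_r}{\partial u}\big)^\top .
\]
If $\lambda_b>0$ then $\alpha b\le C$, and if $\lambda_h>0$ then $\gamma h_r\le C$. For large $\alpha,\gamma$, this means $b\le\delta_1$ and $h_r\le\delta_1$, respectively. With $\Lambda=\lambda_b+\lambda_h$, \eqref{eq:concave} yields
\[
(\upsilon-u_*)^\top\dot\upsilon\le-\epsilon(\upsilon-u_*)^\top G_0-\delta_1\Lambda .
\]

\step{Decay} Let $R=\norm{\upsilon-u_*}$, which is bounded. We have $\norm{G_0-\nabla\phi}\le C\zeta$ and $\norm{\nabla\phi}\le CR$, and $\Lambda=0$ when $R=0$. Using (H1) and \eqref{eq:zeta}, we find one constant $C$ for which
\[
\dot R\le-\epsilon R/C+\epsilon C\zeta-\Lambda/C,\qquad \dot\zeta\le-\omega\zeta+C(\epsilon R+\epsilon\zeta+\Lambda).
\]
For $\kappa=1/(2C^2)$, the terms in $\Lambda$ have a nonpositive sum, and
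\[
\tfrac{d}{dt}(R+\kappa\zeta)\le-\tfrac{\epsilon}{2C}R-(\kappa\omega-2\epsilon C)\zeta .
\]
For $\epsilon<\kappa\omega/(2C)$, the function $R+\kappa\zeta$ decays exponentially, which proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
At a feasible steady state, $s=\min\{\rho,\norm{\bar q}^\nu\}$. Together with \eqref{eq:size}, this proves item 1. Now fix a solution in $\Oc$, and evaluate $\rho,\bar q,\Psi$ at $\upsilon(t)$.

\step{Three estimates} We claim that, for some $\vartheta\in(0,1]$,
\begin{gather}
\dot\Psi\le-\tfrac13\norm{\bar q}\norm{\dot\upsilon},\label{eq:descent}\\
\dot\rho\ge\tfrac\theta3\norm{\dot\upsilon}\quad\text{whenever }\rho\le\vartheta\norm{\bar q},\label{eq:push}\\
\norm{\dot\upsilon}\le C\norm{\bar q}^\nu,\qquad \min\{\rho,\norm{\bar q}^\nu\}\le C(\norm{\dot\upsilon}+\zeta).\label{eq:speed}
\end{gather}
The first two are trivial when $s=0$, so suppose $s>0$. By Lemma~\ref{lem:gate}(c), the unit vectors $q/\norm q$ and $\bar q/\norm{\bar q}$ differ by at most $1/5$. Hence
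\[
\bar q^\top\dot\upsilon\ge0.7\,ks\norm{\bar q}\ge\tfrac7{11}\norm{\bar q}\norm{\dot\upsilon}.
\]
As $\frac7{11}-\frac14>\frac13$, Lemma~\ref{lem:merit}(a) gives \eqref{eq:descent}.

Next, $\norm{\nabla c_j-G_j}\le C\norm e$. The constraints of the two QPs therefore give
\[
\dot c_j\ge ks\Big(-\frac{\alpha a_j}{\norm q}+\theta(1-\alpha a_j)-C\norm e\Big)\ge ks\Big(\theta-\frac{Cc_j}{\norm{\bar q}}\Big).
\]
Here we used $a_j\le2c_j$, $\norm e\le Cc_j$, $\norm{\bar q}\le1.1\norm q$ and $\norm{\bar q}\le K$. Taking $\vartheta=\theta/(2C)$ and applying this to the indices with $c_j=\rho$ proves \eqref{eq:push}.

The first inequality in \eqref{eq:speed} follows from $s\le\norm q^\nu$ and Lemma~\ref{lem:gate}(c). For the second, note that $\norm f\le C\norm e\le C\zeta$. Outside $\Gc$, we have $\rho\le a+C\norm e\le L\norm f+C\norm e\le C\zeta$. On $\Gc$, we have $\rho\le2a$ and $\norm{\bar q}^\nu\le C(\norm q^\nu+\norm e)$, while
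\[
\min\{a,\norm q^\nu\}\le s+L\norm f\le C(\norm{\dot\upsilon}+\zeta).
\]

\step{Convergence} Suppose that $\bar u$ is a limit point of $\upsilon$ with $\bar q(\bar u)\ne0$. Choose $\delta_1,r_1>0$ such that $\norm{\bar q}\ge\delta_1$ on the part of $\Uc$ in the ball of radius $2r_1$ about $\bar u$. Since $\Psi$ is bounded, \eqref{eq:descent} shows that the part of the curve $\upsilon$ inside this ball has finite length. The curve comes within $r_1$ of $\bar u$ at arbitrarily large times, and each subsequent exit costs length $r_1$. It therefore stays in the ball after some time $t_1$.

Consequently $\norm{\dot\upsilon}$ is integrable on $[0,\infty)$, and so is $\zeta$, by \eqref{eq:zeta}. But \eqref{eq:push} gives $\rho\ge\min\{\rho(\upsilon(t_1)),\vartheta\delta_1\}>0$ after $t_1$. This contradicts the second inequality in \eqref{eq:speed}.

Thus all limit points of $\upsilon$ are critical and $\bar q\to0$. Then $\dot\upsilon\to0$ by \eqref{eq:speed}, so $\zeta\to0$ and $e\to0$. This proves item 2.

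\step{Stability} By Lemma~\ref{lem:merit}(b), $\Psi-\phi(u_*)$ is positive on a punctured neighborhood of $u_*$ in $\Uc$. It vanishes at $u_*$ and is nonincreasing along solutions. So $\upsilon$ stays arbitrarily close to $u_*$ if it starts close enough. Then $\norm{\dot\upsilon}\le C\norm{\bar q}^\nu$ stays small, and so does
\[
\norm e\le\zeta\le\max\{\zeta(0),(\ell/\omega)\sup\norm{\dot\upsilon}\}.
\]
Attractivity, local or global, follows from item 2. This proves item 3.

\step{Rate} Let $\nu=1$, $R=\sqrt{\Psi-\phi(u_*)}$ and $\rho_0=\rho(\upsilon(0))$. For the initial conditions in item 4, Lemma~\ref{lem:merit}(b),(c) applies along the whole solution. With \eqref{eq:descent}, it gives
\[
\norm{\bar q}/C\le R\le C\norm{\bar q},\qquad \norm{\upsilon-u_*}\le CR,\qquad \dot R\le-\norm{\dot\upsilon}/C .
\]
(If $R$ reaches $0$, the input stays at $u_*$.) As $\bar q$ is Lipschitz, $R\le R(0)\le Cr_0$. Then \eqref{eq:speed} and \eqref{eq:zeta} give $\zeta\le Cr_0$ at all times.

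Choose $\vartheta_1>0$ with $\vartheta_1R\le\vartheta\norm{\bar q}$. By \eqref{eq:push}, $\rho-\vartheta_1R$ is nondecreasing while it is negative. So there is $T\in[0,\infty]$ such that $\rho<\vartheta_1R$ before $T$ and $\rho\ge\vartheta_1R$ afterwards.

Before $T$, \eqref{eq:push} applies, and $\rho_0\le\rho\le C(\norm{\dot\upsilon}+\zeta)$ by \eqref{eq:speed}. Put $\kappa=\theta/(6\ell)$ and $X=\rho-\kappa\zeta$. Then $|X|\le Cr_0$ and
\[
\dot X\ge\tfrac\theta6\norm{\dot\upsilon}+\kappa\omega\zeta\ge(\rho+\kappa\zeta)/C\ge\max\{|X|,\rho_0\}/C .
\]
Therefore
\[
T\le C\int_{-Cr_0}^{Cr_0}\frac{dX}{\max\{|X|,\rho_0\}}\le C\big(1+\log(1+r_0/\rho_0)\big).
\]
After $T$, \eqref{eq:speed} gives $R\le C(\norm{\dot\upsilon}+\zeta)$. For a small constant $\kappa'>0$, the function $Z=R+\kappa'\zeta$ then satisfies
\[
\dot Z\le-(\norm{\dot\upsilon}+\zeta)/C\le-\mu Z
\]
for some $\mu>0$. Since $Z\le Cr_0$ at all times, we get $Z(t)\le Cr_0\exp(-\mu(t-T))$ for all $t\ge0$. Now \eqref{eq:rate} follows from $\norm{z-z_*}\le CZ$ and the bound on $T$.
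\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:unknown}}]
Replace $\norm f$ by $\max\{\eta,\norm e\}$. Lemma~\ref{lem:gate}(a)--(c) and the two propositions use only that this quantity is locally Lipschitz and bounds $\norm e$ up to a constant, so they carry over. By Assumption~\ref{as:stab}, $\eta\ge\norm e$ along every solution. Hence the solutions are exactly those of the stated controller. The proof of Theorem~\ref{thm:main} uses in addition only the bound $\norm f\le C\zeta$. It carries over with $\zeta:=\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:linear}}]
By MFCQ there is a strictly feasible steady state, and we move it to the origin. The sets $\Sc$ and $\Kc$ are then bounded convex neighborhoods of $0$. Their gauges $\Gamma_\Sc\le\Gamma_\Kc$ are convex and Lipschitz, and $\Int\Kc=\{\Gamma_\Kc<1\}$. The matrix $A$ is Hurwitz.

Write $F(z,v)=(Ax+Bu,v)$. For a bounded measurable $v(\cdot)$ with compact support, let $z(\cdot)$ solve $\dot z=F(z,v)$ from $z$, and put
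\[
J(z,v)=\int_0^\infty\big(\norm{e(z(t))}+P\norm{v(t)}\big)dt,\qquad S(z,v)=\sup_{t\ge0}\Gamma_\Sc(z(t)).
\]
The weight $P\ge1$ is chosen below. Both functions are jointly convex, and Lipschitz in $z$ uniformly in $v$. Scaling the trajectory shows that $S(z,v)\ge\Gamma_\Kc(z)$. For $y\ge0$, define
\[
N(z,y)=\inf_v\{J(z,v)+y(S(z,v)-1)\},\qquad Y(z)=\inf_{v:\,S(z,v)<1}\frac{J(z,v)}{1-S(z,v)} .
\]
The function $N$ is finite, convex and Lipschitz in $z$, concave in $y$, and jointly continuous for $y>0$.

\step{$Y$ is finite and continuous on $\Int\Kc$} Let $z=\lambda\tilde z$, with $0<\lambda<1$ and $\tilde z\in\Kc$, and let $(\tilde\xi,\tilde\upsilon)$ be a safe trajectory from $\tilde z$. Use the input $\upsilon=\chi\tilde\upsilon$, where $\chi(t)=\lambda[1-t/T]_+$. The difference $\Delta=\xi-\chi\tilde\xi$ solves $\dot\Delta=A\Delta-\dot\chi\tilde\xi$ with $\Delta(0)=0$, so $\norm\Delta\le C/T$. Thus $S(z,\dot\upsilon)\le\lambda+C/T<1$ for large $T$, and $Y(z)<\infty$.

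For $y>0$, we have $N(z,y)<0$ exactly when $y>Y(z)$. If $e(z)=0$, then $v=0$ shows that $Y(z)=0$. If $e(z)\neq0$, then $N(z,0)>0$, because $\norm{e(z)}\le\int_0^\infty\norm{\dot e}\,dt\le CJ(z,v)$ for every $v$. In this case $Y(z)>0$ and, by concavity, $N(z,\cdot)$ is positive before $Y(z)$, zero at $Y(z)$ and negative after it. Continuity of $N$ now gives continuity of $Y$.

Since $1-S\le1-\Gamma_\Kc$, the definitions also give, for $z\in\Int\Kc$ and $y,\varepsilon>0$,
\begin{equation}\label{eq:NtoY}
N(z,y)\le-\varepsilon\quad\Longrightarrow\quad Y(z)\le y-\frac{\varepsilon}{1-\Gamma_\Kc(z)} .
\end{equation}

\step{Holding is optimal for $y\le1$} Replacing $0$ by $v$ changes each of $\int\norm e\,dt$ and $S$ by at most $C_0\int\norm v\,dt$, where $C_0\ge1$ does not depend on $z$ or $P$. With $P=2C_0$, the infimum defining $N(z,y)$ is thus attained at $v=0$ for all $y\le1$. It follows that
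\[
\Tc:=\{z\in\Int\Kc:\ Y(z)\le\tfrac12\}=\{z:\ S(z,0)<1,\ J(z,0)\le\tfrac12(1-S(z,0))\}.
\]
Neither $J(\cdot,0)$ nor $S(\cdot,0)$ increases along held trajectories, so $\Tc$ is invariant for them. Also $\Tc\subseteq\Oc$: concavity gives $a\ge(1-\Gamma_\Sc)a(0)$ on $\Sc$, and $\Gamma_\Sc(w(u),u)\le S(z,0)<1$.

Now let $z\in\Gc$ with $\rho(u)>0$. The distance from $(w(u),u)$ to $\partial\Sc$ is at most $C(1-\Gamma_\Sc(w(u),u))$, so $\rho(u)\le C(1-\Gamma_\Sc(w(u),u))$. Hence
\[
1-S(z,0)\ge\rho(u)/C-C\norm{e(z)},\qquad J(z,0)\le C\norm{e(z)} .
\]
By Lemma~\ref{lem:gate}(a), $z\in\Tc$ if $L$ is large. So $g=0$ outside $\Tc$ and, by ($*$), $\Tc$ is forward invariant under \eqref{eq:gsgf}.

\step{Construction of $\pi$} Fix $z\in\Int\Kc$ with $y=Y(z)>0$, so that $e(z)\ne0$ and $N(z,y)=0$. We claim that there are $\tau>0$ and $\bar v\in\real^m$, with $\bar v=0$ if $y\le1$, such that
\begin{equation}\label{eq:euler}
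N\big(z+\tau F(z,\bar v),Y(z)\big)<-\tfrac\tau2\big(\norm{e(z)}+P\norm{\bar v}\big).
\end{equation}
Given $\tau\le1$, choose $v$ with $J(z,v)+y(S(z,v)-1)\le\tau^2$, taking $v=0$ if $y\le1$. Let $I=\int_0^\tau\norm v\,dt$ and $\bar v=\tau^{-1}\int_0^\tau v\,dt$. Using the tail of $v$ from $z(\tau)$ gives
\[
N(z(\tau),y)\le\tau^2-\int_0^\tau\norm{e(z(t))}\,dt-PI .
\]
On $[0,\tau]$ we have $\norm{z(t)-z}\le C(\tau+I)$, so $\norm{z(\tau)-z-\tau F(z,\bar v)}\le C\tau(\tau+I)$. The left side of \eqref{eq:euler} is therefore at most
\[
-\tau\norm{e(z)}-PI+C\tau(\tau+I),
\]
where $C$ may depend on $z$ but not on $\tau$ or $v$. Since $I\ge\tau\norm{\bar v}$, this proves \eqref{eq:euler} for small $\tau$.

By continuity, \eqref{eq:euler} holds with the same $\tau,\bar v$ on a neighborhood of $z$. If $Y(z)>1$, we take this neighborhood inside $\{Y>1\}$. As $N(\cdot,Y(z))$ is convex and vanishes at $z$, \eqref{eq:euler} is preserved by decreasing $\tau$ and by taking convex combinations of vectors $\bar v$.

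Combine the vectors $\bar v$ by a smooth, locally finite partition of unity on the open set $\{Y>0\}$. The resulting map $\pi$ vanishes where $Y\le1$, so it extends smoothly by zero to $\Int\Kc$. At each point with $Y(z)>0$, \eqref{eq:euler} holds with $\bar v=\pi(z)$ for all small $\tau$.

\step{The closed loop} Since $\pi$ vanishes on a neighborhood of $\Tc$, solutions starting in $\Tc$ are those of \eqref{eq:gsgf}, and they stay in $\Tc$.

In $\Int\Kc\setminus\Tc$, we have $\dot z=F(z,\pi(z))$. Put $\Omega=\norm e+P\norm\pi$. By \eqref{eq:euler},
\[
N\big(z(t+\tau),Y(z(t))\big)\le-\tau\Omega/2+o(\tau).
\]
By \eqref{eq:NtoY}, the upper right Dini derivative satisfies $D^+Y\le-\Omega/(2(1-\Gamma_\Kc))$. Moreover $\norm{\dot z}\le C\Omega$, so $D^+\Gamma_\Kc\le C\Omega$. With $\kappa=1/(4C)$, we obtain
\[
D^+\big[Y-\kappa\log(1-\Gamma_\Kc)\big]\le-\frac{\Omega}{4(1-\Gamma_\Kc)}\le-\frac{\norm e}4 .
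\]
Both terms in the bracket are continuous and nonnegative. Until it reaches $\Tc$, the solution therefore stays in a compact subset of $\Int\Kc$ on which $Y\ge\frac12$. On that subset, $\norm e$ is bounded away from zero. So the solution reaches $\Tc$ in finite time.

Items 1 and 2 now follow from Theorem~\ref{thm:main}. So does item 3, because $\Tc$ is a neighborhood of every strictly feasible steady state.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:maneuver}}]
Let $z(t)\to z_*$, and let $A_*,B_*$ be the partial Jacobians of $f$ at $z_*$. By Assumption~\ref{as:stab}, $A_*$ is Hurwitz, and $w'(u_*)=-A_*^{-1}B_*$. Choose $v$ with $\nabla c_j(u_*)^\top v\ge2$ for all $j$ active at $u_*$. For small $\varepsilon>0$, let $z_\varepsilon$ be the trajectory from $z_0$ with input $\upsilon(t)+\varepsilon\min\{t,1\}v$. The quotient $y_\varepsilon=(\xi_\varepsilon-\xi)/\varepsilon$ solves
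\[
\dot y_\varepsilon=A_\varepsilon(t)y_\varepsilon+B_\varepsilon(t)\min\{t,1\}v,\qquad y_\varepsilon(0)=0,
\]
where $A_\varepsilon,B_\varepsilon$ average the Jacobians over the segment from $z(t)$ to $z_\varepsilon(t)$.

On bounded time intervals, $y_\varepsilon$ is bounded uniformly in small $\varepsilon$. The coefficients are arbitrarily close to $A_*,B_*$ when $t$ is large and $\varepsilon(1+\norm{y_\varepsilon})$ is small. A quadratic Lyapunov function for $A_*$ then shows that $y_\varepsilon$ is bounded uniformly in $t$ and small $\varepsilon$. Applied to $y_\varepsilon-w'(u_*)v$, it also shows that for each $\kappa>0$ there is $T$ with
\[
\norm{y_\varepsilon(t)-w'(u_*)v}\le\kappa\qquad\text{for all $t\ge T$ and all small $\varepsilon$.}
\]
Take $\kappa$ small, then $T$ large, then $\varepsilon$ small. For active $j$ and $t\ge T$, the mean value theorem gives $a_j(z_\varepsilon(t))\ge a_j(z(t))+\varepsilon>\varepsilon$. In the remaining cases, where $j$ is inactive or $t\le T$, $a_j(z(t))$ has a positive lower bound, and so $a_j(z_\varepsilon(t))\ge\varepsilon$ as well.

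Finally, $\limsup_{t\to\infty}\norm{e(z_\varepsilon(t))}\le2\kappa\varepsilon$. For small $\kappa$ and large $t$, Lemma~\ref{lem:gate} gives $z_\varepsilon(t)\in\Gc\cap\{\rho>0\}\subseteq\Oc$.
\end{proof}

\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:qp}}]
Each feasible steady state has a neighborhood on which one vector $\hat d$ satisfies $G_j^\top\hat d>1$ for the constraints active at that steady state, and on which the other $a_j$ have a positive lower bound. A finite subcover gives $\delta,\delta_0>0$ and $K\ge1$ such that, for each $z\in\Nc$, there is $\hat d$ with
\begin{equation}\label{eq:mfcq}
\norm{\hat d}\le K,\qquad G_j(z)^\top\hat d\ge1\quad\text{whenever }a_j(z)\le\delta_0 .
\end{equation}
Under LICQ, we can also ensure that the vectors $\{G_j(z):a_j(z)\le\delta_0\}$ are linearly independent, uniformly on $\Nc$. Enlarge $K$ so that it bounds $G_0,\dots,G_p$ on $\Sc$, and the gradients and Hessians of $\phi,c_j$ within distance $1$ of the convex hull of $\Uc$. Set
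\[
\alpha_*=\max\{4K^2/\delta_0,\ 16K^3\}.
\]
For $\alpha\ge\alpha_*$, we have $0\in\Pc_0$ and $\hat d\in\Pc_1$, so both QPs are feasible.

Each QP computes the projection $v$ of a point $y\in\{-G_0,0\}$ onto $\Pc_\iota$. In both cases, $\norm v\le K$ and $\norm{v-y}\le K$. The KKT conditions give $v-y=\sum_j\lambda_jG_j$ with $\lambda\ge0$. If $\lambda_j>0$, then $\alpha a_j=\iota-G_j^\top v\le2K^2$, so $a_j\le\delta_0/2$. Multiplying by $\hat d$ yields
\begin{equation}\label{eq:mult}
\textstyle\sum_j\lambda_j\le K^2 .
\end{equation}

Let primes denote the same objects at $z'\in\Nc$. Complementarity at $z$ and feasibility at $z'$ give
\[
\lambda_jG_j^\top(v-v')\le\lambda_j\big[\alpha(a_j'-a_j)+(G_j'-G_j)^\top v'\big].
\]
Adding the symmetric inequality and summing over $j$, we get
\begin{align*}
\norm{v-v'}^2&\le(y-y')^\top(v-v')+\sum_j\Big[\alpha(\lambda_j-\lambda_j')(a_j'-a_j)+(G_j'-G_j)^\top(\lambda_jv'-\lambda_j'v)\Big]\\
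&\le C\norm{z-z'}\big(\norm{v-v'}+\norm{\lambda-\lambda'}\big).
\end{align*}
The last factor is bounded, which proves the case $\nu=2$.

Under LICQ, it suffices to consider nearby $z,z'$. Then $a_j(z)\le\delta_0$ whenever $\lambda_j+\lambda_j'>0$, and
\[
\textstyle\sum_j(\lambda_j-\lambda_j')G_j=(v-v')-(y-y')+\sum_j\lambda_j'(G_j'-G_j).
\]
Uniform independence gives $\norm{\lambda-\lambda'}\le C(\norm{v-v'}+\norm{z-z'})$. Substituting this above proves the case $\nu=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:merit}}]
(a) By QP duality and \eqref{eq:mult},
\[
\Psi(u)=\max_{\lambda\ge0,\ \sum_j\lambda_j\le K^2}\Theta(u,\lambda),\qquad \Theta=\Lc-\tfrac1{2\alpha}\norm{\nabla_u\Lc}^2 .
\]
The maximum is attained at any multiplier $\lambda$ of the first QP, and for such $\lambda$ we have $\nabla_u\Lc=-\bar q$. As a maximum of a compact family of $C^1$ functions, $\Psi$ is locally Lipschitz along the curve. At a time of differentiability, $\Psi(\upsilon)-\Theta(\upsilon,\lambda)$ has a minimum, so $\dot\Psi=\nabla_u\Theta^\top\dot\upsilon$. Finally,
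\[
\nabla_u\Theta=-\bar q+\alpha^{-1}\nabla^2_{uu}\Lc\,\bar q,\qquad \norm{\nabla^2_{uu}\Lc}\le2K^3\le\alpha/4 .
\]

(b) Take $\hat d$ from \eqref{eq:mfcq} at $(w(u),u)$. Let $t=2K\norm{\bar q}^2/\alpha^2$ and $u'=u+\bar q/\alpha+t\hat d$. Then $\norm{u'-u}\le2\norm{\bar q}/\alpha$, so the first-order Taylor remainders of $\phi$ and $c_j$ are at most $t$.

If $c_j(u)\le\delta_0$, then $c_j(u')\ge c_j+\nabla c_j^\top\bar q/\alpha+t-t\ge0$. Otherwise, $c_j(u')\ge\delta_0-2K^2/\alpha\ge0$. Thus $u'\in\Uc$, and
\[
\phi(u')\le\Psi(u)-\frac{\norm{\bar q}^2}{2\alpha}+(K^2+1)t\le\Psi(u)-\frac{\norm{\bar q}^2}{4\alpha}.
\]
As $u\to u_*$, also $u'\to u_*$, so $\phi(u')\ge\phi(u_*)$.

(c) The first inequality is a form of a standard error bound \cite{HG}; we include a proof. If it fails, there are $u_i\to u_*$ in $\Uc\setminus\{u_*\}$ with $\bar q(u_i)=o(\norm{u_i-u_*})$ and $(u_i-u_*)/\norm{u_i-u_*}\to v$. Passing to a subsequence, the QP multipliers $\lambda^i$ have a common support $I$ and converge. By LICQ their limit is $\lambda_*$, whose support therefore lies in $I$.

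For $j\in I$, we have $\alpha c_j(u_i)=-\nabla c_j(u_i)^\top\bar q(u_i)=o(\norm{u_i-u_*})$. Hence $c_j(u_*)=0$ and $\nabla c_j(u_*)^\top v=0$. For the other active $j$, feasibility gives $\nabla c_j(u_*)^\top v\ge0$. Moreover,
\[
v^\top\nabla_u\Lc(u_*,\lambda^i)=0,\qquad v^\top\nabla_u\Lc(u_i,\lambda^i)=-v^\top\bar q(u_i).
\]
Subtracting, dividing by $\norm{u_i-u_*}$ and passing to the limit gives $v^\top\nabla^2_{uu}\Lc(u_*,\lambda_*)v=0$. This contradicts nondegeneracy.

For the second inequality, let $\lambda$ be the QP multiplier at $u$. Then
\[
\Psi(u)-\phi(u_*)\le\Lc(u,\lambda)-\Lc(u_*,\lambda)\le\norm{\bar q}\norm{u-u_*}+K^3\norm{u-u_*}^2\le C\norm{\bar q}^2 .
\]

If $u_*$ is the only critical point, it is the global optimum, by MFCQ. Then (b) holds on $\Uc$, and (c) extends to $\Uc$ by compactness.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gate}}]
Held trajectories from $\Sc$, together with their limits, lie in a compact convex set on which $f$ and the $a_j$ are Lipschitz. This gives $\norm f\le C\norm e$. Choose $T$ with $M\exp(-\omega T)=\frac12$. The held trajectory from $z$ satisfies $\norm{\xi(T)-x}\ge\norm{e(z)}/2$, while Gronwall's inequality gives $\norm{\xi(T)-x}\le C\norm{f(z)}$. Hence $\norm e\le C\norm f$.

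For $z\in\Gc$, we obtain $\norm{e(z)}\le Ca(z)/L$. For large $L$, it follows that $\norm{e(z)}\le\delta$ and $|a_j(z)-c_j(u)|\le a(z)/2$ for all $j$. These inequalities imply (a).

Along the held trajectory, $a\ge\rho(u)-CM\norm{e(z)}\ge\rho(u)/2$ for large $L$, which is (b).

If $s(z)>0$, then $\norm{e(z)}\le C\norm{q(z)}^\nu/L$. Lemma~\ref{lem:qp} gives
\[
\norm{q(z)-\bar q(u)}\le C\norm{e(z)}^{1/\nu}\le CL^{-1/\nu}\norm{q(z)},
\]
which is (c) for large $L$.
\end{proof}

\end{document}
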